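\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\bar\partial}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
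\newcommand{\cS}{\mathcal S}
\newcommand{\II}{\mathrm{II}}

\title[Balanced metrics on Higgs bundles]{Quantization of Hitchin's equations:\\ existence and limits of balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a Higgs bundle over a projective manifold carries balanced metrics, in the sense of Garcia-Fernandez, Keller and Ross, exactly when it is Gieseker polystable. With no further hypothesis, we prove that these metrics converge in measure, after rescaling the Jordan--H\"older factors, to the solution of the Hitchin equation on the graded object. The argument constructs this solution, so it also proves the Hitchin--Simpson Theorem by quantization. For slope polystable Higgs bundles the convergence is smooth, with a complete asymptotic expansion. The associated iterative method converges exponentially.
\end{abstract}
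\maketitle

\section*{Introduction}

Balanced metrics replace a geometric partial differential equation by a sequence of finite dimensional problems. One would like to know when these problems can be solved, what their solutions converge to, and how to compute them. We answer these questions for Higgs bundles.

Let $X$ be a connected projective manifold of dimension $n$, and let $(L,h_L)$ be a hermitian line bundle whose curvature $\omega=\sqrt{-1}F_{h_L}$ is a K\"ahler form of volume $V$. A \emph{Higgs bundle} $(E,\phi)$ is a holomorphic vector bundle, here of rank $r\ge2$, together with $\phi\in H^0(\End(E)\otimes\Omega^1_X)$ satisfying $\phi\wedge\phi=0$. We consider the equation
\begin{equation}\label{eq:H}\tag{H}
\cK(h):=\sqrt{-1}\Lambda F_h+[\phi,\phi^{*h}]=\lambda\,\Id,\qquad \lambda:=\frac{\mu(E)}{V}-\frac{S-\overline S}{2},
\end{equation}
for a hermitian metric $h$ on $E$. The commutator is contracted with $\omega$, and $S=\Lambda\operatorname{Ric}(\omega)$ has average $\overline S$. A conformal change of $h$ makes $\lambda$ constant and turns \eqref{eq:H} into the \emph{Hitchin equation}. By the Hitchin--Simpson Theorem \cite{Hit,S1}, it is solvable exactly when $(E,\phi)$ is slope polystable.

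Garcia-Fernandez, Keller and Ross \cite{GKR} derived the following quantization of \eqref{eq:H} from a moment map. Fix $\beta\in(0,1]$; their choice is $\beta=1/(2r-2)$. Write $E(k)=E\otimes L^k$ and set
\[
c=c_k=\frac{h^0(E(k))}{rV},\qquad \rho=\Big(1+\frac{|\phi|_h^2}{\beta k}\Big)^{-1},\qquad \fC=\fC_k(h)=\frac{\rho}{k}\,[\phi,\phi^{*h}].
\]
Then $\widehat h:=h(\Id-\fC)$ is again a hermitian metric.

\begin{definition*}[\cite{GKR}]
The metric $h$ is \emph{balanced at level $k$} if
\[\sum_i s_i\otimes s_i^{*h\otimes h_L^k}=c\,\Id\]
for a basis $\{s_i\}$ of $H^0(E(k))$ that is orthonormal for the $L^2$-inner product of $\widehat h$.
\end{definition*}

The two theorems of \cite{GKR} say that \emph{if} balanced metrics exist and converge then the limit solves \eqref{eq:H}, and that a balanced metric at a high level forces Gieseker semistability. Existence and convergence were left open there.

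\subsection*{Statement of Results}

Our main theorem identifies the limit of an arbitrary sequence of balanced metrics. A slope semistable Higgs bundle has a \emph{Jordan--H\"older filtration} $0=E_0\subset\dots\subset E_l=E$ by $\phi$-invariant subsheaves, whose quotients $Q_i=E_i/E_{i-1}$ are torsion-free and slope stable of slope $\mu(E)$. These quotients need not be locally free, and we use the class of \emph{tame} singular solutions of Definition \ref{def:tame}.

\begin{mainthm}\label{thmA}
Let $h_k$ be balanced at level $k$, for $k$ in an infinite set. Then $(E,\phi)$ is slope semistable, and the following hold for every Jordan--H\"older filtration.
\begin{enumerate}
\item Each $Q_i$ has a tame solution $g_i$ of \eqref{eq:H}. It is unique up to scale, and smooth wherever $Q_i^{**}$ is locally free.
\item If $g_{i,k}$ is the metric induced by $h_k$ on $Q_i$, then there are constants $a_{i,k}>0$ such that $a_{i,k}g_{i,k}\to g_i$ in measure.
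\item If $\pi_i$ is the $h_k$-orthogonal projection onto $E_i$ and $\II_i$ is the second fundamental form of $E_i$, then $k^{1/2}|\II_i|_{h_k}$ and $k^{1/2}|\pi_i\phi(1-\pi_i)|_{h_k}$ are bounded in measure.
\end{enumerate}
\end{mainthm}

Thus, in the rescaled orthogonal splittings of the filtration, the triples $(\db_E,\phi,h_k)$ converge in measure to the solution of \eqref{eq:H} on $\bigoplus Q_i^{**}$. The next theorem says exactly when no rescaling is needed.

\begin{mainthm}\label{thmB}
The following are equivalent.
\begin{enumerate}
\item $(E,\phi)$ is a direct sum of slope stable Higgs bundles with the same reduced Hilbert polynomial.
\item There are balanced metrics $h_k$ at infinitely many levels such that $h_k$ and $h_k^{-1}$ are bounded in measure.
\item There are balanced metrics $h_k$ at all large levels, a solution $h_\infty$ of \eqref{eq:H} and smooth endomorphisms $\eta_j$ such that, for every $q$ and in every $C^p$-norm,
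\[h_k=h_\infty\exp\big(k^{-1}\eta_1+\dots+k^{-q}\eta_q\big)+O(k^{-q-1}).\]
\end{enumerate}
In this case every solution of \eqref{eq:H} occurs as $h_\infty$ in \textup{(3)}. Moreover, any almost everywhere positive definite limit in measure of balanced metrics, as $k\to\infty$, is a smooth solution of \eqref{eq:H}.
\end{mainthm}

Existence is governed by Gieseker stability, uniformly in the Higgs field.

\begin{mainthm}\label{thmC}
Let $\mathfrak F$ be a bounded family of vector bundles of rank $r$. There is a $k_0$ such that, for all $k\ge k_0$, all $E\in\mathfrak F$ and all Higgs fields $\phi$ on $E$, a balanced metric at level $k$ exists if and only if $(E,\phi)$ is Gieseker polystable. It is unique up to $\Aut(E,\phi)$.
\end{mainthm}

By Simpson's boundedness theorem \cite[\S3]{S2}, a single $k_0$ therefore serves for all Gieseker polystable Higgs bundles with a given Hilbert polynomial. Also, slope stability implies Gieseker stability, so Theorems \ref{thmC} and \ref{thmA} together produce a smooth solution of \eqref{eq:H} on every slope stable Higgs bundle. Neither proof uses the existence theorems of \cite{Hit,S1,UY}, a nonlinear heat flow, or the regularity of weakly holomorphic subbundles.

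Finally, balanced metrics are the fixed points of a map $T$ on inner products on $H^0(E(k))$, defined in \eqref{eq:T}.

\begin{mainthm}\label{thmD}
Let $\beta\le1/2$, which includes the choice of \cite{GKR}. If $(E,\phi)$ has a balanced metric at level $k$, then for every initial inner product $H$ the iterates $T^j(H)$ converge exponentially fast to a fixed point of $T$.
\end{mainthm}

\subsection*{Context and Comparison with other work}

For $\phi=0$, the relation with Gieseker stability is due to X.~Wang \cite{W1} (see also \cite{PS,HK1}). Following Donaldson \cite{D1}, Wang also proved smooth convergence for stable bundles, starting from a given Hermitian--Einstein metric \cite{W2}. Our proof of (1)$\Rightarrow$(3) in Theorem \ref{thmB} follows their scheme. For stable Higgs bundles this implication was announced in \cite{GKR} for a sequel, which to our knowledge has not appeared.

Garcia-Fernandez and Ross \cite{GR} proved the analogue of Theorem \ref{thmC} for a different balanced condition. It requires a globally generated twisting bundle, which for Higgs bundles means that $T_X$ is globally generated. We adapt their use of the Le Potier--Simpson estimate, and compute slopes at infinity as in \cite{HK1}. For $\phi=0$, Theorem \ref{thmD} is due to Seyyedali \cite{Se1,Se2}, after Donaldson \cite{D2}; see \cite{IP} for rates. An iteration for Higgs bundles was proposed by Donagi and Wijnholt \cite{DoW}.

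Theorem \ref{thmA} appears to be new even for $\phi=0$. Hashimoto and Keller \cite{HK2} derived the Donaldson--Uhlenbeck--Yau Theorem from Fubini--Study metrics, but under an additional uniform coercivity hypothesis. Singular solutions on stable reflexive sheaves were constructed by heat flow in \cite{BS,BiS}, so what is new in Theorem \ref{thmA} is the convergence and the method of construction. The graded object is also known to be the limit of the Yang--Mills and Yang--Mills--Higgs flows; see \cite{DW,Sib,JZ}. The idea of building a limit from $L^2$-normalized holomorphic sections comes from \cite{DS,GSTW}, and our compactness criterion is that of \cite{BBM}.

Both distinctions in our statements are needed. On $\mathbb P^1\times\mathbb P^1$ take $L=\cO(1,1)$ and $\phi=0$. The bundle $\cO\oplus\cO(2,-2)$ has a solution of \eqref{eq:H} but no balanced metrics at large levels. A non-split extension of $\cO$ by $\cO(2,-2)$ has balanced metrics at all large levels but no solution. In cases of the second kind we prove convergence in measure only. Whether it is smooth outside a set of codimension two is left open.

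\section{Notation and Preliminaries}

\subsection{Preliminaries on Higgs bundles}
Integrals are taken over $X$ against $\omega^n/n!$, and powers of $h_L$ are suppressed. We put $\Delta=\sqrt{-1}\Lambda\partial\db$, which is half the Laplace--Beltrami operator. The index $a$ in $\phi_a$ and $\partial_a$ refers to a unitary coframe, so
\[[\phi,\phi^*]=\sum_a[\phi_a,\phi_a^*],\qquad |\phi|^2=\sum_a\tr\phi_a\phi_a^*.\]
Norms of matrices are Hilbert--Schmidt norms unless stated otherwise. A sequence $f_k$ is \emph{bounded in measure} if $\sup_k\operatorname{vol}\{|f_k|>R\}\to0$ as $R\to\infty$. For metrics this refers to a fixed background metric.

For a torsion-free sheaf $F$, let $\deg F=\int\sqrt{-1}\Lambda F_\gamma$, where $\gamma$ is any smooth metric on $\det F$. Put $\mu(F)=\deg F/\rk F$, and let $p_F(k)=\chi(F(k))/\rk F$ be the reduced Hilbert polynomial. Polynomials are ordered by their values at large $k$. A Higgs sheaf $E$ is slope (resp.\ Gieseker) stable if $\mu(F)<\mu(E)$ (resp.\ $p_F<p_E$) for all invariant $F$ with $0<\rk F<\rk E$. Semistability allows equality. Polystable means a direct sum of stable objects with the same $\mu$ (resp.\ $p$).

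If $\pi$ is the orthogonal projection onto an invariant subbundle, then
\begin{equation}\label{eq:trpi}
\tr(\pi[\phi,\phi^*])=|\pi\phi(1-\pi)|^2 .
\end{equation}
In a holomorphic frame with $|v|^2=v^*Gv$, equation \eqref{eq:H} reads
\begin{equation}\label{eq:Hlocal}
\Delta G=\sum_a\db_aG\,G^{-1}\partial_aG+G\big([\phi,\phi^{*}]-\lambda\big).
\end{equation}
For two metrics $g$ and $g'=gf$, put $D''f=\db f+[\phi,f]$. The pointwise computation of \cite[Lemma 3.1]{S1} gives
\begin{equation}\label{eq:simpson}
\begin{split}
\Delta\tr f&=|D''f\,f^{-1/2}|^2+\tr\big(f(\cK(g)-\cK(g'))\big),\\
\Delta\log\tr f&\ge \tr\big(f(\cK(g)-\cK(g'))\big)/\tr f .
\end{split}
\end{equation}

\subsection{Bergman kernels}
The Bergman function $B_k(h)=\sum s_i\otimes s_i^{*h}$, formed from an $L^2(h)$-orthonormal basis, has a complete expansion
\begin{equation}\label{eq:bergman}
B_k(h)\sim\Big(\frac{k}{2\pi}\Big)^n\Big(\Id+k^{-1}\big(\sqrt{-1}\Lambda F_h+\tfrac12S\big)+\cdots\Big).
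\end{equation}
It holds in every $C^p$-norm, uniformly on $C^\infty$-compact sets of metrics, and its coefficients are universal differential expressions in $h$ \cite[Theorem 4.1.1]{MM}.

Let $K_p(x,y)$ be the Bergman kernel of $L^p$, and let $b_p(x)=|K_p(x,x)|$. The \emph{Berezin transform}
\[\cP_pf(x)=b_p(x)^{-1}\int|K_p(x,y)|^2f(y)\,dy\]
preserves positivity and constants, and is self-adjoint for the weight $b_p$. For smooth $\chi$, fixed $m$ and some $\epsilon>0$ we have, uniformly on $X$,
\begin{gather}
\cP_p\chi=\chi+p^{-1}\Delta\chi+O(p^{-2}),\qquad \frac{b_{k-m}}{c_k}=1-\frac{\lambda+nm}{k}+O(k^{-2}),\label{eq:berezin}\\
|K_p(x,y)|^2\ge\epsilon p^{2n}\quad\text{if }\dist(x,y)\le\epsilon p^{-1/2}.\label{eq:neardiag}
\end{gather}
The first expansion is in \cite{KS}, the second follows from \eqref{eq:bergman}, and \eqref{eq:neardiag} follows from \cite[Theorem 4.2.1]{MM}.

\subsection{Weak and singular solutions}

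\begin{lemma}\label{lem:remove}
Let $\Sigma$ be a proper analytic subset of a ball. Suppose that $u$ is locally integrable off $\Sigma$ and satisfies $\Delta u\ge f$ there, with $f$ smooth on the ball. Then $u$ is locally integrable and $\Delta u\ge f$ on the whole ball, provided that either
\begin{enumerate}
\item[(a)] $u$ is bounded above, or
\item[(b)] $\operatorname{codim}\Sigma\ge2$ and $u\le C(1+|\log\dist(\cdot,\Sigma)|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting a smooth function, we may take $f=0$. Case (a) is the removability of closed polar sets. In case (b), test $\max(u,-R)$ against cut-off functions whose second derivatives are $O(\epsilon^{-2})$ and supported in the $\epsilon$-neighbourhood of $\Sigma$. That neighbourhood has volume $O(\epsilon^4)$, so the error is $O(\epsilon^2|\log\epsilon|)$. Let $\epsilon\to0$ and then $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:regular}
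Let $G\in W^{1,2}$ be a weak solution of \eqref{eq:Hlocal} on a ball, with $\phi$ and $\lambda$ smooth. If $G$ and $G^{-1}$ are bounded and $\det G$ is continuous, then $G$ is smooth.
\end{lemma}
\begin{proof}
For each constant vector $v$ we have $\Delta(v^*Gv)\ge-C|v|^2$. Define $G(x)$ at every point as the limit of its averages over small balls. Each $v^*Gv$ is then upper semicontinuous and has $x$ as a Lebesgue point, as for any bounded subharmonic function. Hence $\det G(x)$ equals the given continuous function at every $x$.

Any cluster value $G'$ of $G(y)$ as $y\to x$ satisfies $0\le G'\le G(x)$ and $\det G'=\det G(x)>0$. So $G'=G(x)$, and $G$ is continuous. Continuous $W^{1,2}$ solutions of a system $\Delta G=f(x,G,\nabla G)$, with $f$ smooth and quadratic in $\nabla G$, are smooth \cite[Chapter 8]{LU}.
\end{proof}

\begin{definition}\label{def:tame}
A \emph{tame solution} on a torsion-free Higgs sheaf $Q$ is a smooth solution $g$ of \eqref{eq:H}, defined off an analytic set $\Sigma$ of codimension at least two outside which $Q$ is locally free, such that:
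\begin{itemize}
\item $\det g$ extends to a smooth metric on $\det Q$;
\item the norm of each local section of $Q$ is locally bounded by a constant times a negative power of $\dist(\cdot,\Sigma)$.
\end{itemize}
\end{definition}

By the Nullstellensatz and the \L ojasiewicz inequality, this notion depends only on $Q^{**}$.

\begin{lemma}\label{lem:tame}
A tame solution extends smoothly to the locally free locus of $Q^{**}$. If $Q$ is slope stable, any two tame solutions are proportional.
\end{lemma}
\begin{proof}
Let $G$ be the matrix of $g$ in a local frame of $Q^{**}$. Comparing with the flat metric in \eqref{eq:simpson} gives $\Delta\log\tr G\ge-C$ off $\Sigma$. By Lemma \ref{lem:remove}(b), $G$ is locally bounded. So is $G^{-1}$, because $\det G$ is smooth and positive. Now \eqref{eq:Hlocal} gives $\Delta\tr G\ge\epsilon|\nabla G|^2-C$, and Lemma \ref{lem:remove}(a) shows that $\nabla G\in L^2_{loc}$. As $\Sigma$ has zero capacity, $G$ is a weak solution across $\Sigma$, and Lemma \ref{lem:regular} applies.

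Let $g$ and $g'=gf$ be tame, and fix local generators of $Q$. At each point off $\Sigma$, some $\rk Q$ of them have a wedge product bounded below by a power of $\dist(\cdot,\Sigma)$. Computing in that frame shows that $\tr f$ has polynomial growth. By \eqref{eq:simpson} and Lemma \ref{lem:remove}(b), $\log\tr f$ is subharmonic on $X$, hence constant. Then \eqref{eq:simpson} gives $D''f=0$. So $f$ is an endomorphism of the stable Higgs sheaf $Q^{**}$, and is a scalar.
\end{proof}

\section{Balanced Metrics: reformulation and first properties}

\subsection{The functional}
The eigenvalues of $\fC$ have modulus at most $\rho|\phi|^2/k=\beta(1-\rho)$. Therefore
\begin{equation}\label{eq:positive}
\Id-\fC\ge\rho\,\Id>0,\qquad\tr\fC=0 .
\end{equation}
Suppose that $E(k)$ is globally generated, and put $W=H^0(E(k))$ and $N=\dim W$. An inner product $H$ on $W$ induces a quotient metric $h=\FS(H)$ on $E$. It is characterized by $\ev\,\ev^*=\Id$, where $\ev\colon W\to E(k)$ is evaluation. Define
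\begin{equation}\label{eq:T}
T(H)=c\,L^2(\widehat h),\qquad Y=H^{-1}T(H)=c\int\ev^*(\Id-\fC)\,\ev .
\end{equation}
Then $\tr Y=N$. The balanced metrics are the metrics $\FS(H)$ with $T(H)=H$, and we call such an $H$ balanced too. With determinants taken relative to fixed references, set
\[
Z(H)=\int\Big(-\log\det h+\beta\log\Big(1+\frac{|\phi|_h^2}{\beta k}\Big)\Big)+\frac1c\log\det H .
\]
This is the Kempf--Ness functional of the moment map in \cite{GKR}. For an $H$-self-adjoint $\xi$, consider the geodesic $H_t=He^{-t\xi}$ and put
\[A=\ev\,\xi\,\ev^*,\qquad R=\ev\,\xi(1-\ev^*\ev)\xi\,\ev^*\ge0 .\]

\begin{lemma}\label{lem:convex}
The integrand of $Z(H_t)$ is convex in $t$ at each point of $X$. At $t=0$,
\begin{equation}\label{eq:Zder}
Z'=\frac1c\tr\big(\xi(Y-1)\big),\qquad Z''\ge\int\Big(\rho\tr R+\frac{\rho^2}{k}|[A,\phi]|^2\Big).
\end{equation}
If $Z''=0$, then $\xi$ is induced by an endomorphism of $(E,\phi)$. Consequently the balanced inner products are the minima of $Z$, and if there are any they form one orbit of $\Aut(E,\phi)$.
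\end{lemma}
\begin{proof}
In an $h$-unitary frame,
\[\Gamma_t:=\FS(H_t)^{-1}=\ev\,e^{t\xi}\ev^*=e^{tA}+\tfrac12t^2R+O(t^3).\]
So $\log\det\Gamma_t$ has first derivative $\tr A$ and second derivative $\tr R$. The function $u=|\phi|^2=\sum_a\tr(\phi_a\Gamma_t\phi_a^*\Gamma_t^{-1})$ satisfies
\[u'=-\tr(A[\phi,\phi^*])=-\langle[A,\phi],\phi\rangle,\qquad u''=|[A,\phi]|^2-\tr(R[\phi,\phi^*]).\]
Hence the integrand has first derivative $\tr(A(\Id-\fC))$ and second derivative
\[\tr(R(\Id-\fC))+\frac\rho k\Big(|[A,\phi]|^2-\frac{\rho}{\beta k}(u')^2\Big).\]
Now use \eqref{eq:positive}, the inequality $(u')^2\le u|[A,\phi]|^2$, and $\rho u/(\beta k)=1-\rho$.

If $R=0$, then $\xi$ preserves each $\ker\ev_x$, so it is induced by the holomorphic endomorphism $A$. If also $[A,\phi]=0$, then $H_t$ is the pull-back of $H$ by $e^{-tA/2}\in\Aut(E,\phi)$. Applying this to the geodesic between two minima proves the last statement.
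\end{proof}

Suppose that $(E,\phi)=\bigoplus(E^j,\phi^j)$, and that $h^0(E^j(k))/\rk E^j$ is independent of $j$. Put $W^j=H^0(E^j(k))$. The \emph{slice} through a block diagonal $H$ consists of the $He^{-\xi}$ with $\xi=\bigoplus\xi^j$ and $\tr\xi^j=0$. It is totally geodesic.

\begin{lemma}\label{lem:slice}
A critical point of $Z$ on a slice is balanced. If the summands are simple, then block diagonal balanced metrics are unique up to rescaling the blocks.
\end{lemma}
\begin{proof}
The operators $\fC$ and $Y$ are block diagonal, and the blocks of $\fC$ are trace-free. So the trace of $Y$ on $W^j$ is $cV\rk E^j=\dim W^j$. Thus $Y-1$ is tangent to the slice, and it vanishes at a critical point. The second statement follows from Lemma \ref{lem:convex}.
\end{proof}

\subsection{Subsheaves}
Let $h=\FS(H)$, and let $\theta=\nabla\ev$ be the derivative of the evaluation map for the Chern connection. Since $\ev$ is holomorphic, differentiating $\ev\,\ev^*=\Id$ once and twice gives
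\begin{equation}\label{eq:theta}
\theta\,\ev^*=0,\qquad|\theta|^2=\tr\sqrt{-1}\Lambda F_{h}+nrk .
\end{equation}
It follows that $\nabla^{1,0}A=\theta(1-\ev^*\ev)\xi\,\ev^*$. As $A$ is self-adjoint,
\begin{equation}\label{eq:dbarA}
|\db A|^2\le|\theta|^2\tr R .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $H$ be balanced, and let $F$ be a saturated invariant subsheaf of $E^{\oplus q}$, with orthogonal projection $\pi$. Let $\Pi$ be the projection of $W^{\oplus q}$ onto $H^0(F(k))$, and put $B=\ev\,\Pi\,\ev^*$. Where $F$ is a subbundle we have $0\le B\le\pi$, and
\begin{equation}\label{eq:sub}
V\rk F-\frac{h^0(F(k))}{c}=\int\frac\rho k|\pi\phi(1-\pi)|^2+\int\tr\big((\pi-B)(\Id-\fC)\big).
\end{equation}
Both terms on the right are nonnegative. If $q=1$, the second fundamental form of $F$ satisfies $|\II|^2\le4|\theta|^2\tr(\pi-B)$ wherever $\tr(\pi-B)\le1/2$.
\end{lemma}
\begin{proof}
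We have $0\le B\le\Id$, and $B$ takes values in $F$, so $B\le\pi$. Since $Y=1$,
\[h^0(F(k))=\tr\Pi Y=c\int\tr B(\Id-\fC).\]
Together with \eqref{eq:trpi} this gives \eqref{eq:sub}.

Next, $\II\,\ev\,\Pi=(1-\pi)\theta\,\Pi$. Multiplying on the right by $\ev^*\pi$ and using \eqref{eq:theta}, we get
\[\II\,B=-(1-\pi)\theta(1-\Pi)\ev^*\pi .\]
Finally $|(1-\Pi)\ev^*\pi|^2=\tr(\pi-B)$, and $B\ge\pi/2$ where this is at most $1/2$.
\end{proof}

\section{Balanced Metrics and the Hitchin Equation}

In \S\S\ref{ss:apriori}--\ref{ss:proofA}, $h_k$ is balanced at level $k$ for infinitely many $k$. A subscript $k$ refers to $h_k$, and constants $C$ are independent of $k$. By \eqref{eq:sub}, $(E,\phi)$ is Gieseker semistable, hence slope semistable. Fix a Jordan--H\"older filtration $(E_i)$ and put $r_i=\rk E_i$.

The plan is to study sections of $E(m)$, with $m$ fixed and $k\to\infty$. Their norms converge, and the limits are the norms of sections of a new Higgs sheaf. We show that this sheaf solves \eqref{eq:H}, and then identify it.

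\subsection{A priori estimates}\label{ss:apriori}

\begin{lemma}\label{lem:phibound}
There is a nonempty Zariski open $U\subset X$ such that $\int_{U'}\rho_k|\phi|_k^2$ is bounded for each compact $U'\subset U$. In particular $\rho_k\to1$ in measure.
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the function field of $X$. The components of $\phi$ in a rational coframe commute. So they preserve a complete flag in $E_{\mathbb K}\otimes\mathbb K'$, for some finite extension $\mathbb K'$ of degree $q$. A $\mathbb K$-basis of $\mathbb K'$ turns this flag into saturated invariant subsheaves $F^1\subset\dots\subset F^r=E^{\oplus q}$.

Choose $U$ over which the normalization $X'$ of $X$ in $\mathbb K'$ is \'etale, and over which the basis and the flag are regular and nondegenerate. For $x\in U$, the basis identifies $\mathbb C^q$ with the functions on the fibre $X'_x$, and
\[F^j_x=\bigoplus_{y\in X'_x}F^j_y\otimes\delta_y .\]
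Here $(F^j_y)_j$ is a complete invariant flag in $E_x$, and $\delta_y$ is the indicator function of $y$.

Fix $y$. Evaluation at $y$ maps $F^j_x$ onto $F^j_y$. So for any metric on $E_x$ and any $v\in F^j_y$,
\[\dist(\phi_a^*v,F^j_y)\le C\dist(\phi_a^*v\otimes\delta_y,F^j_x),\]
where $C$ is locally uniform on $U$ and independent of the metric. In a unitary frame adapted to $(F^j_y)$, each $\phi_a$ is triangular. Its diagonal entries are eigenvalues, so they are bounded independently of the metric. The other entries are controlled by the last inequality. Hence on $U'$
\[|\phi|^2_k\le C\Big(1+\sum_j|\pi_{F^j}\phi(1-\pi_{F^j})|^2_k\Big).\]
For each $F^j$ the left side of \eqref{eq:sub} is $O(1/k)$, by Riemann--Roch. This gives the bound. Finally, $1-\rho_k=\rho_k|\phi|_k^2/(\beta k)$.
\end{proof}

Lemma \ref{lem:phibound} is not a uniform bound, so we introduce auxiliary metrics for which $\phi$ is bounded. Let $\cA\subset\End(E)$ be the sheaf of $\cO_X$-algebras generated by $\Id$ and $\phi(T_X)$. It is coherent, being an increasing union of coherent subsheaves of $\End(E)$. Choose $m_0$ and global sections $\psi_j$ generating $\cA(m_0)$, and define
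\[|v|_{k,\sharp}^2=\sum_j|\psi_jv|_k^2 .\]
Every local section of $\cA$ is a holomorphic combination of the $\psi_j$, with coefficients independent of $k$. Hence, for each fixed $\psi\in H^0(\cA(j))$,
\begin{equation}\label{eq:sharp}
|v|_k\le C|v|_{k,\sharp},\qquad|\phi v|_{k,\sharp}\le C|v|_{k,\sharp},\qquad|\psi v|_{k,\sharp}\le C_\psi|v|_{k,\sharp}.
\end{equation}

The balanced condition gives $|s(x)|_k^2\le c\int((\Id-\fC)s,s)_k$ for all $s\in H^0(E(k))$. Take $s=\sigma\otimes K_p(\cdot,x)$, where $\sigma\in H^0(E(m))$ and $p=k-m$. We obtain
\begin{equation}\label{eq:key}
\frac{b_p}{c}\,|\sigma|_k^2\le\cP_p\Big(|\sigma|_k^2-\frac{\rho_k}k\big(|\phi^*\sigma|_k^2-|\phi\sigma|_k^2\big)\Big).
\end{equation}
Applying this to each $\psi_j\sigma$ and summing gives
\begin{equation}\label{eq:keysharp}
\frac{b_p}{c}\,|\sigma|_{k,\sharp}^2\le\Big(1+\frac{C_0}k\Big)\cP_p\big(|\sigma|_{k,\sharp}^2\big),\qquad p=k-m-m_0,
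\end{equation}
where $C_0$ does not depend on $m$.

\begin{lemma}\label{lem:compact}
Fix $m$, and let $\sigma_k\in H^0(E(m))$ satisfy $\int|\sigma_k|^2_{k,\sharp}\le1$. Then the sequences $|\sigma_k|_k^2$ and $|\sigma_k|^2_{k,\sharp}$ are precompact in $L^2$, and their limits as $k\to\infty$ lie in $W^{1,2}$.
\end{lemma}
\begin{proof}
Let $w=|\sigma_k|^2_{k,\sharp}$, and let $u$ be either of the two functions. By \eqref{eq:berezin} and \eqref{eq:sharp}--\eqref{eq:keysharp}, we have $u\le Cw$ and $u\le\cP_pu+Ck^{-1}\cP_pw$ for the appropriate $p$. Therefore
\[\frac12\iint|K_p(x,y)|^2(u(x)-u(y))^2=\int b_p\,u(u-\cP_pu)\le Ck^{n-1}\|w\|_{L^2}^2 .\]
By \eqref{eq:neardiag},
\[k^{n+1}\iint_{\dist(x,y)\le\epsilon k^{-1/2}}(u(x)-u(y))^2\le C\|w\|_{L^2}^2 .\]
For a cut-off function $\chi$ in a chart, Plancherel's formula turns this into
\[\int|\widehat{\chi u}(\zeta)|^2\min(1+|\zeta|^2,k)\,d\zeta\le C\|w\|_{L^2}^2 .\]
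So $u/\|w\|_{L^2}$ is precompact in $L^2$, with limits in $W^{1,2}$. For $u=w$, every limit has $L^2$-norm one and hence nonzero $L^1$-norm. Thus $\|w\|_{L^2}\le C\|w\|_{L^1}\le C$, and the lemma follows.
\end{proof}

\subsection{Limits of sections}
For each $m\ge0$, choose a basis of $H^0(E(m))$ that is orthonormal for $\int|\cdot|^2_{k,\sharp}$ and adapted to the subspaces $H^0(E_i(m))$. This identifies $H^0(E(m))$ with a fixed hermitian space $M_m$, and the subspaces with fixed subspaces $M^i_m$. We write $\sigma_k$ for the section corresponding to $\sigma\in M_m$.

By \eqref{eq:sharp}, Lemma \ref{lem:compact} and polarization, we can pass to a diagonal subsequence along which:
\begin{itemize}
\item for every $\psi\in H^0(\cA(j))$, in particular for sections of $L^j$, multiplication by $\psi$ converges to a linear map $M_m\to M_{m+j}$;
\item the functions $(\sigma_k,\tau_k)_k$ and $(\sigma_k,\tau_k)_{k,\sharp}$ converge in $L^2$ and almost everywhere, to $W^{1,2}$ functions $(\sigma,\tau)$ and $(\sigma,\tau)_\sharp$.
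\end{itemize}
Thus $M=\bigoplus M_m$ is a graded module over $\bigoplus H^0(\cA(j))$, with submodules $M^i$. We have $\int|\sigma|_\sharp^2=\|\sigma\|^2$, and the pointwise norms of $\psi\sigma_k-(\psi\sigma)_k$ tend to zero almost everywhere.

Multiply \eqref{eq:keysharp} by $kb_p\chi$, with $\chi\ge0$ smooth. Integrate, move $\cP_p$ onto $\chi$, and use \eqref{eq:berezin}. In the limit,
\begin{equation}\label{eq:limsharp}
\Delta|\sigma|_\sharp^2\ge-(nm+C_1)|\sigma|^2_\sharp\qquad(\sigma\in M_m)
\end{equation}
as distributions, with $C_1$ independent of $m$. In particular $|\sigma|_\sharp$ is bounded, and so is $|\sigma|$. The next lemma passes from such inequalities to determinants.

\begin{lemma}\label{lem:matrix}
Let $G\in W^{1,2}\cap L^\infty$ and $J\in L^1$ be hermitian $f\times f$ matrix functions on $X$, with $G\ge0$. Suppose that
\[\Delta(t^*Gt)+nj\,t^*Gt\ge t^*Jt\qquad\text{for all }j\ge0\text{ and }t\in H^0(L^j)^{\oplus f}.\]
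Then, for $\epsilon>0$ and $G_\epsilon=G+\epsilon$,
\begin{equation}\label{eq:matrix}
\Delta G\ge\sum_a\db_aG\,G_\epsilon^{-1}\partial_aG+J,\qquad\Delta\log\det G_\epsilon\ge\tr(G_\epsilon^{-1}J).
\end{equation}
\end{lemma}
\begin{proof}
The case $j=0$ shows that $\nu=\Delta G-J$ is a nonnegative matrix-valued measure. By the Leibniz rule, the general case says that
\[t^*\nu t+2\operatorname{Re}\sum_at^*(\db_aG)\nabla_at+\sum_a(\nabla_at)^*G\nabla_at\ge0 .\]
Take $j$ such that $L^j$ generates $1$-jets, take absolutely continuous parts, and let $t$ run through a countable dense set. At almost every point the inequality then holds for arbitrary values of $t$ and $\nabla_at$. Choosing $\nabla_at=-G_\epsilon^{-1}(\partial_aG)t$ and using $G\le G_\epsilon$ gives the first inequality.

By mollification, its weak form may be tested against any nonnegative matrix function in $W^{1,2}\cap L^\infty$. Test it against $\chi G_\epsilon^{-1}$, with $\chi\ge0$ smooth. Integration by parts turns the left side into
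\[\int\log\det G_\epsilon\,\Delta\chi+\int\chi\sum_a\tr(G_\epsilon^{-1}\db_aG\,G_\epsilon^{-1}\partial_aG).\]
The gradient terms cancel, and the second inequality follows.
\end{proof}

\begin{proposition}\label{prop:rank}
There are $m_1$ and $\sigma^1,\dots,\sigma^r\in M_{m_1}$, with $\sigma^1,\dots,\sigma^{r_i}\in M^i$ for each $i$, whose Gram matrix for $(\cdot,\cdot)$ is positive definite almost everywhere.
\end{proposition}
\begin{proof}
Let $G_\sharp$ be the Gram matrix for $(\cdot,\cdot)_\sharp$ of $f$ elements of $M_m$. By \eqref{eq:limsharp}, Lemma \ref{lem:matrix} applies with $J=-(nm+C_1)G_\sharp$. Letting $\epsilon\downarrow0$, we find that either $\det G_\sharp=0$ almost everywhere, or
\begin{equation}\label{eq:dichotomy}
\log\det G_\sharp\in L^1\quad\text{and}\quad\Delta\log\det G_\sharp\ge-f(nm+C_1).
\end{equation}

Apply this with $f=1$ to a unit vector $\sigma\in M_m$, and put $u=\log|\sigma|_\sharp^2$. Let $p_t$ be the kernel of $e^{t\Delta}$. For almost every $x$, Jensen's inequality and $\int e^u=1$ give
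\[u(x)\le(nm+C_1)t+\int p_t(x,\cdot)\,u\le(nm+C_1)t+\int p_t(x,\cdot)\log p_t(x,\cdot).\]
By the Gaussian short time asymptotics of $p_t$, the last integral is $-n\log(2\pi t)-n+o(1)$, uniformly in $x$. Taking $t=1/m$, we obtain
\[|\sigma|^2_\sharp\le(1+o(1))(m/2\pi)^n\qquad(m\to\infty).\]

So at almost every point, the form $(\cdot,\cdot)_\sharp$ on $M^i_m$ has all its eigenvalues below this bound. Its rank is at most $r_i$, since it is a limit of forms of rank at most $r_i$. On the other hand, the integral of its trace is
\[h^0(E_i(m))=(1+o(1))\,r_iV(m/2\pi)^n .\]
For a large $m=m_1$, the rank must therefore be $r_i$ on a set of positive measure. By \eqref{eq:dichotomy} it is $r_i$ almost everywhere. We can now choose the $\sigma^j$ by induction on $i$, using \eqref{eq:dichotomy} again, so that their Gram matrix for $(\cdot,\cdot)_\sharp$ is positive definite almost everywhere.

Finally, Lemma \ref{lem:phibound} and Fatou's lemma show that $\liminf|\phi|_k(x)<\infty$ for almost every $x$. Each $\psi_j(x)$ is a fixed polynomial in the $\phi_a(x)$. Hence $|\cdot|_\sharp\le C(x)|\cdot|$ at such a point, and the Gram matrix for $(\cdot,\cdot)$ is positive definite there as well.
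\end{proof}

\subsection{The limit sheaf}
We will use repeatedly the following fact: in a finite dimensional space of holomorphic sections, a sequence that converges almost everywhere converges. Indeed, evaluation at finitely many suitable points is injective.

Put $D_{i,k}=\sigma^1_k\wedge\dots\wedge\sigma^{r_i}_k\in H^0(\det(E_i)(r_im_1))$. After passing to a subsequence, there are constants $d_{i,k}>0$ with $D_{i,k}/d_{i,k}\to D_i\ne0$.

For $\sigma\in M_m$, write $\sigma_k=\sum_jq_{j,k}\sigma_k^j$. Inner products of elements of different degrees also converge almost everywhere, as one sees after multiplying by sections of powers of $L$. So Proposition \ref{prop:rank} shows that the $q_{j,k}$ converge almost everywhere. By Cramer's rule, $q_{j,k}D_{l,k}/d_{l,k}$ is a holomorphic section of a fixed line bundle. Hence the limit $q_j$ is a \emph{rational} section of $L^{m-m_1}$.

Let $\mathbf E$ be the space of rational sections of $(L^{-m_1})^{\oplus r}$. The map $\sigma\mapsto(q_j)$ embeds $M_m$ in $\mathbf E(m)$, compatibly with multiplication by sections of $L^j$. The Gram matrix of the $\sigma^j$ defines a measurable metric $h_\infty$ on $\mathbf E$, and this metric induces the norms $|\sigma|$.

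Apply the same argument to $\phi(v)\sigma^j$, for $v\in H^0(T_X(m))$ with $m$ large. It shows that the matrix of $\phi$ in the frame $(\sigma^j_k)$ converges almost everywhere to a rational Higgs field $\Phi$ on $\mathbf E$. In particular $|\phi|_k\to|\Phi|_{h_\infty}$ and $\rho_k\to1$ almost everywhere. Lemma \ref{lem:phibound} and Fatou's lemma give
\begin{equation}\label{eq:PhiL1}
|\Phi|^2_{h_\infty}\in L^1_{loc}(U).
\end{equation}

Let $\cE_i^{(m)}\subset\mathbf E$ be the coherent sheaf of rank $r_i$ generated by the $M^i_{m'}\otimes L^{-m'}$, for $m_1\le m'\le m$.

\begin{proposition}\label{prop:sheaf}
There is an $m_2$ such that $\cE_i:=(\cE_i^{(m)})^{**}$ is independent of $m\ge m_2$. The sheaves $\cE_i$ are $\Phi$-invariant, and $\det\cE_i\cong\det E_i$.
\end{proposition}
\begin{proof}
Consider the rational identification of determinants given by
\[\sigma^1\wedge\dots\wedge\sigma^{r_i}\mapsto D_i .\]
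For homogeneous $\tau^1,\dots,\tau^{r_i}\in M^i$, it sends $\tau^1\wedge\dots\wedge\tau^{r_i}$ to the almost everywhere limit of $\tau^1_k\wedge\dots\wedge\tau^{r_i}_k/d_{i,k}$. This limit is holomorphic. So $\det\cE_i^{(m)}=\det(E_i)(-N_m)$, for a decreasing sequence of effective divisors $N_m$. The sequence stabilizes, and hence so do the reflexive hulls.

The hull $\cE_i$ is invariant because $M^i$ is a module over $\bigoplus H^0(\cA(j))$. For $m\ge m_1$ we have $M^i_m\subset H^0(\cE_i(m))$, so $h^0(\cE_i(m))\ge h^0(E_i(m))$. By Riemann--Roch, $\deg\cE_i\ge\deg E_i$. Thus the limiting divisor is zero.
\end{proof}

Put $\cE=\cE_l$ and $\cE'=\cE_l^{(m_2)}$. They agree in codimension one. By Serre vanishing, $H^0(\cE'(m))\subset M_m$ for all large $m$.

\subsection{The limit equation}
Multiply \eqref{eq:key} by $kb_p\chi$, with $\chi\ge0$ smooth, and integrate. This gives
\[\int b_p\,k\Big(\cP_p\chi-\frac{b_p}c\chi\Big)|\sigma_k|_k^2\ge\int b_p(\cP_p\chi)\,\rho_k\big(|\phi^*\sigma_k|_k^2-|\phi\sigma_k|_k^2\big).\]
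Divide by $(k/2\pi)^n$ and let $k\to\infty$. On the left use \eqref{eq:berezin}. On the right use Fatou's lemma for the first term. The second term converges in $L^1$, since it converges almost everywhere and is dominated by $C|\sigma_k|^2_{k,\sharp}$. We find that $|\Phi^*\sigma|^2\in L^1$ and
\begin{equation}\label{eq:limineq}
\Delta|\sigma|^2\ge\big(([\Phi,\Phi^*]-\lambda-nm)\sigma,\sigma\big)\qquad(\sigma\in M_m).
\end{equation}
So Lemma \ref{lem:matrix} applies to the Gram matrix $G$ of any tuple $\tau=(\tau^1,\dots,\tau^s)$ in $M_m$. Regarding $\tau$ as a map from $\mathbb C^s$, we have
\[G=\tau^*\tau,\qquad J=\tau^*([\Phi,\Phi^*]-\lambda-nm)\tau .\]

\begin{proposition}\label{prop:degree}
Every saturated invariant subsheaf $\cS\subset\cE$ of rank $s>0$ has $\mu(\cS)\le\mu(E)$. If equality holds, then $h_\infty$ induces a smooth metric on $\det\cS$, whose curvature satisfies $\sqrt{-1}\Lambda F=s\lambda$.
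\end{proposition}
\begin{proof}
Choose $m$ so that $(\cS\cap\cE')(m)$ is generated by elements of $M_m$. Let $\tau$ be a tuple of $s$ such elements that is generically independent. The operators $\tau G_\epsilon^{-1}\tau^*$ lie between $0$ and $\Id$, and converge almost everywhere to the projection onto $\cS$.

By \eqref{eq:PhiL1}, we can let $\epsilon\to0$ in the second inequality of \eqref{eq:matrix} over $U$. Using \eqref{eq:trpi}, we get
\[\Delta\log\det G\ge-s(\lambda+nm)\]
on $U$. Since $G$ is bounded, this holds on $X$ by Lemma \ref{lem:remove}(a).

Write the induced metric on $\det\cS$ as $e^u\gamma$, with $\gamma$ smooth. Then
\[u=\log\det G-\log|\tau^1\wedge\dots\wedge\tau^s|^2_\gamma .\]
Therefore, wherever the wedge product does not vanish,
\begin{equation}\label{eq:u}
\Delta u\ge\sqrt{-1}\Lambda F_\gamma-s\lambda .
\end{equation}
Finitely many such wedge products have a common zero set $\Sigma$ of codimension at least two. By the \L ojasiewicz inequality, $u\le C(1+|\log\dist(\cdot,\Sigma)|)$. So Lemma \ref{lem:remove}(b) extends \eqref{eq:u} to $X$.

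Integrating \eqref{eq:u} gives $\deg\cS\le s\mu(E)$. If equality holds, then \eqref{eq:u} is an equality of distributions, and $u$ is smooth.
\end{proof}

The $\cE_i$ are reflexive of slope $\mu(E)$, so Proposition \ref{prop:degree} shows that they are saturated in $\cE$. Choose an analytic set $\Sigma$ of codimension at least two, off which $\cE=\cE'$ is locally free and all the $\cE_i$ are subbundles.

\begin{proposition}\label{prop:solve}
The metric $h_\infty$ is a tame solution on $\cE$, and it induces a tame solution on each $\cE_i/\cE_{i-1}$.
\end{proposition}
\begin{proof}
Near a point outside $\Sigma$, choose a frame of $\cE(m)$ consisting of elements of $M_m$. Its Gram matrix $G$ is bounded, and $\det G$ is smooth and positive by Proposition \ref{prop:degree}. So $G^{-1}\ge\delta>0$ near the point. Letting $\epsilon\to0$ in \eqref{eq:matrix} gives
\[\nu:=\Delta G-\sum_a\db_aG\,G^{-1}\partial_aG-J\ge0 .\]
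Let $\chi\ge0$ be a smooth function supported near the point. As in the proof of Lemma \ref{lem:matrix}, the pairing of $\nu$ with $\chi G^{-1}$ is
\[\int\chi\big(\Delta\log\det G+r(\lambda+nm)\big).\]
This vanishes by Proposition \ref{prop:degree}. The pairing with $\chi(G^{-1}-\delta)$ is nonnegative, so $\nu=0$. This is equation \eqref{eq:Hlocal} for $\cE(m)$, in which $\lambda$ is replaced by $\lambda+nm$. By Lemma \ref{lem:regular}, $h_\infty$ is a smooth solution off $\Sigma$.

By the Gauss--Codazzi formula and \eqref{eq:trpi}, the induced metric on $\det\cE_i$ has
\[\sqrt{-1}\Lambda F=r_i\lambda-|\II|^2-|\pi\Phi(1-\pi)|^2 .\]
By Proposition \ref{prop:degree}, the last two terms vanish. Thus, off $\Sigma$, the filtration splits orthogonally as a filtration of Higgs bundles, and the quotient metrics solve \eqref{eq:H}. Their determinants are smooth. The growth condition holds because $\cE_i$ agrees in codimension one with $\cE_i^{(m_2)}$, which is generated by sections of bounded norm.
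\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{ss:proofA}
Fix $i$, and let a bar denote the image in $Q_i$ of a section of $E_i$. After passing to a subsequence, there are constants $e_k>0$ such that
\[\bar\sigma_k^j/e_k\to\tau^j\in H^0(Q_i(m_1))\qquad(r_{i-1}<j\le r_i),\]
and the $\tau^j$ are not all zero. Define a rational map $\Psi\colon\cE_i\to Q_i$ by sending $\sigma^j$ to $\tau^j$ for these $j$, and to $0$ for $j\le r_{i-1}$.

For $\sigma\in M^i_m$, the sections $\bar\sigma_k/e_k=\sum_j q_{j,k}\bar\sigma^j_k/e_k$ converge almost everywhere to $\Psi(\sigma)$. Hence $\Psi(\sigma)$ is holomorphic, and $\Psi$ intertwines the Higgs fields. We have obtained a nonzero morphism of Higgs sheaves
\[\Psi\colon\cE_i/\cE_{i-1}\to Q_i^{**}.\]

By Proposition \ref{prop:degree}, its image has slope at least $\mu(E)$. Since $Q_i^{**}$ is stable, the image has full rank. The ranks and degrees of the two sheaves agree, so $\Psi$ is an isomorphism in codimension one. By Proposition \ref{prop:solve}, it transports $h_\infty$ to a tame solution $g_i$ on $Q_i$. Lemma \ref{lem:tame} now gives (1).

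The Gram matrix of the frame $(\bar\sigma_k^j/e_k)$ for the metric $e_k^2g_{i,k}$ is a Schur complement in the Gram matrix of $\sigma^1_k,\dots,\sigma_k^{r_i}$. So it converges almost everywhere to the Gram matrix of $(\tau^j)$ for $g_i$. The frames converge too, and hence $e_k^2g_{i,k}\to g_i$ almost everywhere along our subsequence.

For the full sequence, choose $a_{i,k}$ so that $\log\det(g_i^{-1}a_{i,k}g_{i,k})$ has median zero. By the above argument and the uniqueness in (1), every subsequence has a further subsequence along which $a_{i,k}g_{i,k}\to g_i$ almost everywhere. This proves (2).

Since $\mu(E_i)=\mu(E)$, the left side of \eqref{eq:sub} for $F=E_i$ is $O(k^{-2})$. With \eqref{eq:positive}, this gives
\[\int\rho_k|\pi_i\phi(1-\pi_i)|^2=O(k^{-1}),\qquad\int\rho_k\tr(\pi_i-B)=O(k^{-2}).\]
Also $\int|\theta|^2=O(k)$ by \eqref{eq:theta}, and $\rho_k\to1$ in measure. Statement (3) now follows from the last assertion of Lemma \ref{lem:sub}. \qed

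\subsection{Proof of Theorem \ref{thmB}}
The implication (3)$\Rightarrow$(2) is clear.

Assume (2), and carry out the construction above. The Gram matrices of the $\sigma_k^j$ converge almost everywhere to a positive definite limit. Since $h_k^{\pm1}$ are bounded in measure, the sections $\sigma^j_k$ are bounded in $H^0(E(m_1))$, and their wedge product stays away from zero. So a subsequence converges to a generically independent tuple.

As in \S\ref{ss:proofA}, with $e_k=1$, we obtain an injective morphism of Higgs sheaves $\cE\to E$. Both sheaves are reflexive of the same degree, so it is an isomorphism. Hence a subsequence of $h_k$ converges almost everywhere to a tame solution on $E$, which is smooth by Lemma \ref{lem:tame}. This proves the last assertion of the theorem.

A solution of \eqref{eq:H} splits $(E,\phi)$ orthogonally into slope stable summands \cite[Proposition 3.3]{S1}. These have the same reduced Hilbert polynomial, because $(E,\phi)$ is Gieseker semistable. So (1) holds.

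Now assume (1), and let $h_\infty$ be any solution; one exists by \cite{S1}, or by Theorems \ref{thmA} and \ref{thmC}. As just noted, $E=\bigoplus E^j$ orthogonally, with stable summands having the same reduced Hilbert polynomial. All metrics and endomorphisms below are block diagonal, and $\pi^j$ is the projection onto $E^j$.

\smallskip
\emph{Step 1: formal solutions.} Put
\[\Theta_k(h)=c^{-1}B_k(\widehat h)-\Id+\fC_k(h),\]
which is self-adjoint for $\widehat h$. By \eqref{eq:bergman}, it has a complete expansion in $1/k$ with leading term $k^{-1}(\cK(h)-\lambda)$. The linearization $\mathcal L$ of $\cK$ at $h_\infty$ is elliptic and self-adjoint on hermitian endomorphisms, and
\[\langle\mathcal L\eta,\eta\rangle=\|\db\eta\|^2+\|[\eta,\phi]\|^2 .\]
Its kernel is therefore spanned by the $\pi^j$. For every $h$ and all large $k$ we have the exact identity
\begin{equation}\label{eq:noobs}
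\int\tr(\pi^j\Theta_k(h))=h^0(E^j(k))/c-V\rk E^j=0 .
\end{equation}

Suppose that $h^{(q)}=h_\infty\exp(\sum_{i\le q}k^{-i}\eta_i)$ satisfies
\[\Theta_k(h^{(q)})=k^{-q-2}\varepsilon+O(k^{-q-3}),\]
as it does for $q=0$. Then $\varepsilon$ is hermitian for $h_\infty$, and \eqref{eq:noobs} shows that it is orthogonal to $\ker\mathcal L$. Solve $\mathcal L\eta_{q+1}=-\varepsilon$ with $\int\tr(\pi^j\eta_{q+1})=0$. This continues the induction.

Put $H^{(q)}=c\,L^2(\widehat{h^{(q)}})$. Then $\FS(H^{(q)})=h^{(q)}+O(k^{-q-2})$ in every $C^p$-norm. Consequently $\|Y-1\|_{op}=O(k^{-q-2})$ at $H^{(q)}$, and \eqref{eq:Zder} gives
\begin{equation}\label{eq:smallgrad}
|Z'|\le Ck^{-q-2}\|\xi\|_{op}\quad\text{at }H^{(q)}.
\end{equation}

\smallskip
\emph{Step 2: the Hessian.} Interior estimates on balls of radius $k^{-1/2}$ give $|\nabla^ps|\le Ck^{p/2}$ for every $H^{(q)}$-unit section $s$. Summing over an eigenbasis of $\zeta$, we get for $\|\zeta\|_{op}\le1$
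\begin{equation}\label{eq:Cp}
\|\FS(H^{(q)}e^{-\zeta})^{-1}-\FS(H^{(q)})^{-1}\|_{C^p}\le Ck^{n+p/2}\|\zeta\|_{op}.
\end{equation}
Let $H=H^{(q)}e^{-\zeta}$ with $\|\zeta\|_{op}\le k^{-n-2}$. Then $h=\FS(H)$ is within $O(1/k)$ of $h_\infty$ in $C^2$. So for large $k$ we have $\rho\ge1/2$, $|\theta|^2\le Ck$ and $H\le2c\,L^2(h)$.

Let $\xi$ be tangent to the slice at $H$. Since the $E^j$ are simple, the Poincar\'e inequality provides a real combination $\bar A$ of the $\pi^j$ with
\[\|A-\bar A\|_{L^2}^2\le C\big(\|\db A\|^2_{L^2}+\|[A,\phi]\|_{L^2}^2\big)\le CkZ''.\]
The second inequality uses \eqref{eq:dbarA} and \eqref{eq:Zder}. The blocks of $\xi$ are trace-free, so
\[\tr\xi^2\le\tr(\xi-\bar A)^2\le2c\int|\ev(\xi-\bar A)|^2=2c\int\big(\tr R+|A-\bar A|^2\big).\]
Therefore
\begin{equation}\label{eq:hess}
Z''\ge C^{-1}k^{-n-1}\|\xi\|^2_{op}\quad\text{at }H .
\end{equation}

\smallskip
\emph{Step 3: exact solutions.} Take $q\ge2n+2$. By \eqref{eq:smallgrad} and \eqref{eq:hess}, $Z$ has positive derivative along every ray from $H^{(q)}$ in the slice once $\|\zeta\|_{op}=C'k^{n-q-1}$, for a suitable constant $C'$. So $Z$ has a local minimum on the slice with $\|\zeta\|_{op}\le C'k^{n-q-1}$. It is balanced by Lemma \ref{lem:slice}. By \eqref{eq:Cp}, the corresponding metric $h_k$ satisfies
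\[\|h_k-h^{(q)}\|_{C^p}=O(k^{2n+p/2-q-1}).\]
Rescale the blocks of $h_k$ so that $\int\log\det(h_\infty^{-1}h_k)|_{E^j}=0$ for each $j$. The metric $h^{(q)}$ has the same normalization, so the estimate persists. By Lemma \ref{lem:slice}, the normalized $h_k$ does not depend on $q$. Since $q$ is arbitrary, (3) follows. \qed

\section{Balanced Metrics and Gieseker Stability}

\begin{lemma}\label{lem:LP}
Let $\mathfrak F$ be a bounded family of bundles of rank $r$. There are $k_0$ and $C$ such that, for $k\ge k_0$ and $E\in\mathfrak F$, the bundle $E(k)$ is globally generated with no higher cohomology, and every nonzero saturated $F\subset E$ satisfies:
\begin{enumerate}
\item[(a)] $h^0(F(k))/\rk F-h^0(E(k))/r$ has the same sign as $p_F-p_E$, with one vanishing exactly when the other does;
\item[(b)] $h^0(F(k))/\rk F\le(1+C/k)\,h^0(E(k))/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize slopes so that twisting by $L$ adds $1$. The Le Potier--Simpson estimate \cite[Corollary 3.3.8]{HL} gives $\epsilon,C_2>0$, depending only on $(X,L,r)$, such that
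\[\frac{h^0(F(k))}{\rk F}\le\frac{c_1(L)^n}{n!}\Big((1-\epsilon)(\mu_{\max}(F)+k+C_2)_+^n+\epsilon(\mu(F)+k+C_2)_+^n\Big).\]
If $L$ is not very ample, apply it with a very ample power of $L$ to finitely many twists of $F$.

Now $\mu_{\max}(F)\le\mu_{\max}(E)$ is bounded on $\mathfrak F$, which gives (b). It also gives (a), with both signs negative, when $\mu(F)\le-C_3$ for a sufficiently large constant $C_3$. The remaining saturated subsheaves form a bounded family, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. They have finitely many Hilbert polynomials and bounded regularity, so (a) holds for them once $k_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $k_0$ as in Lemma \ref{lem:LP}, and so large that $Cr/k_0<\beta/(r-1)$. Uniqueness is Lemma \ref{lem:convex}.

Suppose that $H$ is balanced at a level $k\ge k_0$. By \eqref{eq:sub} and Lemma \ref{lem:LP}(a), $p_F\le p_E$ for every nonzero saturated invariant $F$. If $p_F=p_E$, then both terms on the right of \eqref{eq:sub} vanish. So $\pi=B$ extends to a smooth projection on $X$, and it commutes with $\phi$. Since $\ev(1-\Pi)\ev^*=1-\pi$, the complement $F^\perp(k)$ is generated by the holomorphic sections in $\ker\Pi$. Hence $E=F\oplus F^\perp$ as Higgs bundles. Splitting off such subsheaves of minimal rank, one at a time, shows that $(E,\phi)$ is Gieseker polystable.

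Conversely, let $(E,\phi)=\bigoplus(E^j,\phi^j)$ be Gieseker polystable, with stable summands. We compute the slope at infinity of $Z$ along a geodesic $He^{-t\xi}$. Let $W_w$ be the sum of the eigenspaces of $\xi$ with eigenvalue at least $w$. Let $F_w\subset E$ be the saturation of the subsheaf generated by $W_w\otimes L^{-k}$.

Choose eigenvectors $s_1,\dots,s_r$, with eigenvalues $w_1\ge\dots\ge w_r$, such that those with $w_j\ge w$ form a rational frame of $F_w(k)$ for every $w$. At a general point of $X$, the form $\FS(H_t)^{-1}$ is comparable to $\operatorname{diag}(e^{tw_j})$ in this frame, uniformly for $t\ge0$. So the integrand of $Z$ has slope $\sum w_j+\beta\delta$ at that point, where
\[\delta=\max\big(\{0\}\cup\{w_j-w_i:\phi_{ij}\not\equiv0\}\big).\]
The integrand is convex in $t$. By monotone convergence,
\[\lim_{t\to\infty}\frac{Z(H_t)}t=\int_{\mathbb R}\Big(V\rk F_w-\frac{\dim W_w}c\Big)dw+\beta V\delta .\]

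If $F_w$ is not invariant, then $w$ lies in one of the $r-1$ intervals $(w_{j+1},w_j]$, and that interval has length at most $\delta$. So the slope is at least $\int\vartheta(w)\,dw$, where
\[\vartheta(w)=V\rk F_w-\frac{\dim W_w}c+\begin{cases}0&\text{if $F_w$ is invariant,}\\ \beta V/(r-1)&\text{otherwise.}\end{cases}\]
We have $W_w\subset H^0(F_w(k))$. If $F_w$ is not invariant, then $\vartheta(w)>0$ by Lemma \ref{lem:LP}(b) and the choice of $k_0$. If $F_w$ is invariant, then $\vartheta(w)\ge0$ by Lemma \ref{lem:LP}(a). In that case equality forces $W_w=H^0(F_w(k))$, and either $F_w=0$ or $p_{F_w}=p_E$.

Now let $H$ be block diagonal and let $\xi$ be tangent to its slice, so that $F_w=\bigoplus F_w^j$. Suppose that the slope is not positive. The step function $\vartheta$ then vanishes identically. By stability each $F^j_w$ is $0$ or $E^j$, so each $W_w\cap W^j$ is $0$ or $W^j$. Thus every $\xi^j$ is a scalar, and $\xi=0$.

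So $Z$ has positive slope along every ray from $H$ in the slice. By convexity and compactness of the unit sphere, $Z$ is proper on the slice and attains a minimum there. This minimum is balanced by Lemma \ref{lem:slice}.
\end{proof}

\section{The Iterative Method}

\begin{lemma}\label{lem:descent}
If $\beta\le1/2$, then $Z(H)-Z(T(H))\ge c^{-1}\tr(Y-1-\log Y)$.
\end{lemma}
\begin{proof}
Regard the integrand of $Z$ as a function of the positive matrix $\Gamma=h^{-1}$:
\[f(\Gamma)=\log\det\Gamma+\beta\log\Big(1+\frac1{\beta k}\sum_a\tr(\phi_a\Gamma\phi_a^*\Gamma^{-1})\Big).\]
We claim that $f$ is concave along straight lines. After a change of frame, it suffices to consider $\Gamma=1+t\operatorname{diag}(x_1,\dots,x_r)$ at $t=0$. Put
\[p_{ij}=\frac{\rho}{\beta k}\sum_a|(\phi_a)_{ij}|^2,\qquad y=\sum_{i,j}p_{ij}(x_i-x_j),\]
so that $\sum p_{ij}\le1$. Then
\[f''=-\sum_i x_i^2+\beta\Big(2\sum_{i,j}p_{ij}x_i(x_i-x_j)-y^2\Big).\]
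Let $x_+$ and $x_-$ be the largest and smallest of the $x_i$, and put $z=(x_++x_-)/2$. Since $-y^2\le z^2-2zy$, the bracket is at most
\[2\sum_{i,j}p_{ij}(x_i-z)(x_i-x_j)+z^2\le(x_+-x_-)^2+z^2\le2(x_+^2+x_-^2).\]
This proves the claim.

Now $\Gamma$ depends linearly on $H^{-1}$. Work in an $H$-orthonormal basis, and replace $H^{-1}=1$ by $T(H)^{-1}=Y^{-1}$. By concavity and the first derivative computed in Lemma \ref{lem:convex}, $\int f$ increases by at most $c^{-1}\tr(Y(Y^{-1}-1))$. The remaining term of $Z$ changes by $c^{-1}\tr\log Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $H_*$ be balanced, and normalize $Z(H_*)=0$. Pulling back by an automorphism of $(E,\phi)$ changes $Z$ by a constant. This constant is zero, because the minimum set $\mathcal M$ is preserved. By Lemma \ref{lem:convex}, $\mathcal M$ is the orbit of $H_*$, and it contains the geodesics through $H_*$ in all null directions of the Hessian.

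Let $H$ be at distance $d$ from $\mathcal M$. After applying an automorphism, we may assume that $H_*$ is a nearest point. The geodesic from $H_*$ to $H$ is then orthogonal to those null directions. By compactness of the set of such unit directions and by convexity,
\[Z(H)\ge\kappa\min(d,d^2)\]
for some $\kappa>0$ independent of $H$. Convexity also gives $Z(H)\le d\,|\nabla Z(H)|=d\,|Y-1|/c$. Hence, on each sublevel set of $Z$, there is a $\kappa'>0$ with $|Y-1|^2\ge\kappa'Z(H)$.

The eigenvalues of $Y$ lie in $(0,N]$. So Lemma \ref{lem:descent} gives
\[Z(H)-Z(T(H))\ge\kappa''|Y-1|^2\]
for some $\kappa''>0$. It follows that $Z(T^jH)$ decays geometrically, and then so does $|Y-1|$ at $T^jH$. The distances between successive iterates therefore decay geometrically, and the iterates converge exponentially fast to a fixed point of $T$.
\end{proof}

\end{document}
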